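# A lattice Fokker-Planck method of arbitrary order, uniformly accurate in friction and time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit lattice algorithms of any even order $p$ for the Fokker-Planck kinetic equation in $D$ dimensions. The basic stream-and-collide step represents the external force by a local rotation. It conserves mass, keeps the Boltzmann distribution exactly stationary, and is stable for every friction, potential and lattice spacing. Its time step passes continuously from the ballistic to the diffusive scaling. For a smooth periodic potential we prove that a local defect correction reduces the space-time discretization error to $C\Delta x^p$. The constant $C$ is independent of time and of the friction $\gamma\in[\gamma_{\min},\infty)$, and the smooth initial datum need not be close to local equilibrium. The error due to the finite velocity set decays faster than any power of the quadrature degree, with the same uniformity.

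## I. Introduction

The Fokker-Planck (or Kramers) equation describes the positions and velocities of Brownian particles in a force field. At moderate friction $\gamma$, inertia matters. At large friction, velocities relax in a time $1/\gamma$ while the density relaxes in a time proportional to $\gamma$. A numerical method should cover both regimes, and the crossover between them, at a cost and accuracy which do not deteriorate as $\gamma$ grows.

Moroni, Rotenberg, Hansen, Succi and Melchionna [1] adapted the Lattice Boltzmann method to this equation in $D$ dimensions. Their algorithm is formally of second order, and was later rederived from the trapezoidal rule [2]. The stability condition of Ref. [1] ties the time step to $1/\gamma$, so that relaxing the density takes of order $\gamma^2$ steps. The stationary profile deviates from the Boltzmann law, and no error bound is proved. The authors identify a higher-order algorithm as an open problem.

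Later work addresses parts of this problem. Lattice Boltzmann schemes have been interpreted as Strang splittings [3], proved stable in weighted norms [4], analysed under intermediate scalings for advection-diffusion [5], and raised to fourth order for conservation laws [6]. Fourth-order splittings of the Kramers equation are known at fixed friction [7].

Exponential relaxation at a mesh-independent rate has been proved for finite volume schemes [8,9], and related estimates exist for Galerkin methods [10,11]. The closest of these works is that of Blaustein and Filbet [9]. Their scheme preserves the equilibrium in an external potential and captures the diffusion limit uniformly in time, but it is one-dimensional, implicit, and of first order in time.

The error analyses of Refs. [12,13] for kinetic equations in the diffusive scaling concern first-order time stepping on bounded intervals. Uniform accuracy at higher order is known for relaxation systems in the hyperbolic scaling [14], and at any order for stiff ordinary differential equations on bounded intervals [15].

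Here we construct, for every even $p$, an explicit local algorithm such that

$$\sup_{\gamma\ge\gamma_{\min}}\ \sup_{n\ge0}\ \max_x|\phi_h^n(x)-\phi(x,n\Delta t)|\le C\,\Delta x^p .$$

In this formula $\phi$ solves the discrete-velocity equation with an arbitrary smooth initial datum, so initial layers are included. Relaxing the density takes $O(\Delta x^{-2})$ steps however large $\gamma$ is. We also bound the distance from $\phi$ to the solution with continuous velocities. We know of no earlier estimate for this equation which is of arbitrary order and uniform in both friction and time.

Several ingredients are borrowed. The relation between time step and lattice spacing is the rescaling of Sivak, Chodera and Crooks for Langevin integrators [16]. We use the symmetrized variables of Ref. [9], the link weights of the square-root approximation [17], and an orthogonal map on links in the spirit of Szegedy [18]. The modified energies follow Dolbeault, Mouhot and Schmeiser [19]. Processing [20] and defect correction [21] are classical. The new elements are the force step and a pair of estimates, one for stability and one for consistency, which hold with the same friction-dependent weight.

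Section II defines the lattice equation and Sec. III proves its stability. Section IV compares it with the exact propagator. The algorithm is given in Sec. V and its error is bounded in Sec. VI. Estimates for the continuous equation are collected in the appendices.

## II. The lattice equation

### A. Discrete velocities

In units where the mass and $k_BT$ equal one, the kinetic equation is

$$\partial_tf+v\cdot\nabla f-\nabla U\cdot\nabla_vf=\gamma\nabla_v\cdot(v+\nabla_v)f. \tag{1}$$

Unless walls are mentioned, $x$ lies in a periodic cube and $U$ is smooth. Let $\omega(v)$ be the normalized Gaussian, let $\sigma=e^{-U/2}$, and write $f=\sigma\omega\phi$. With $a=\nabla_v$, $a^*=v-\nabla_v$ and $N=a^*\cdot a$, we get

$$\partial_t\phi+T\phi+\gamma N\phi=0,\qquad T=v\cdot\nabla+F,\qquad F=\tfrac12\nabla U\cdot(a^*-a). \tag{2}$$

The operator $N$ counts the Hermite degree. The antisymmetric operator $T=T_++T_-$ splits into parts which raise and lower the degree by one,

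$$T_+=a^*\cdot\sigma\nabla\sigma^{-1},\qquad T_-=a\cdot\sigma^{-1}\nabla\sigma. \tag{3}$$

Choose finitely many velocities $v_i\in c_0\mathbb Z^D$ with weights $w_i>0$, symmetric under $v\to-v$. We require that they include $v_0=0$ and the vectors $\pm c_0e_\alpha$, and that they integrate polynomials of degree $2K$ exactly against $\omega$, with $K\ge2$. The D1Q3, D2Q9 and D3Q19 sets qualify with $K=2$. Such sets exist for every $K$ (Appendix B).

Let $V$ be the space of functions of $v_i$, with scalar product $(\phi,\psi)=\sum_iw_i\phi_i\psi_i$. Let $V_l$ consist of the polynomials of degree at most $l$ which are orthogonal in $V$ to those of lower degree. We write $\Pi_l$ for the projector on $V_l$, and set $\Pi=\Pi_0$, $\Pi^\perp=I-\Pi$ and $\psi_\perp=\Pi^\perp\psi$. A scalar field is identified with its multiple of the constant function $\mathbf 1\in V_0$.

Define $N=\sum_ll\,\Pi_l$. Velocity reversal is then $P=(-1)^N$. Multiplication by $v_\alpha$ is symmetric, odd, and raises the degree by at most one, so it maps $V_l$ into $V_{l-1}\oplus V_{l+1}$. We define $a_\alpha$ and $a_\alpha^*$ as its lowering and raising parts. By exactness of the quadrature, their matrix elements between degrees $l\le K$ are the Gaussian ones.

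With these definitions, Eqs. (2) and (3) make sense on $V$. We call the result the *discrete-velocity equation*. The usual populations are $g_i=w_i\sigma\phi_i$, and the Boltzmann distribution is $\phi=\sigma$.

### B. Transport step

Take a cubic lattice of spacing $\Delta x=c_0h$. Streaming is the map $(S\psi)_i(x)=\psi_i(x-hv_i)$. If $x-hv_i$ is a solid node, we use the bounce-back rule $(S\psi)_i(x)=(P\psi)_i(x)$.

Give each link the symmetric weight

$$\pi(x,y)=\min\{\sigma(x)\sigma(y),\ (1+w_0)\sigma(x)^2,\ (1+w_0)\sigma(y)^2\}.$$

Define a unit vector $q(x)\in V$ with positive entries by

$$q_i^2=\frac{\pi(x,x+hv_i)}{\sigma(x)^2}\quad(i\ne0),\qquad w_0q_0^2=1-\sum_{i\ne0}w_iq_i^2, \tag{4}$$

with $q_i=1$ on blocked links. The sum is at most $1-w_0^2$, so $q_0$ is always defined.

Put $\Omega\psi=q\,(\mathbf 1,\psi)-\mathbf 1\,(q,\psi)$ and

$$R(x)=\Big[I+\Omega+\frac{\Omega^2}{1+(\mathbf 1,q)}\Big]\exp\Big(-\frac h2\Pi^\perp F\,\Pi^\perp\Big). \tag{5}$$

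The bracket is the plane rotation which takes $\mathbf 1$ to $q$. Hence $R$ is orthogonal and $R\mathbf 1=q$. With $\bar R=PRP$ and $\bar q=Pq$, the transport step is the orthogonal map

$$X=\bar R^{\,T}SR .$$

For any scalar field $u$, the symmetry of $\pi$ gives

$$[\bar RX(\sigma u)]_i(x)=\sigma(x)\,\bar q_i(x)\,u(x-hv_i), \tag{6}$$

where $u(x-hv_i)$ is read as $u(x)$ on a blocked link. In particular $X\sigma=\sigma$.

In the periodic case and for small $h$, the minimum defining $\pi$ is its first argument. Then $R$ is smooth in $(x,h)$, and $q=\mathbf 1-\frac h2F\mathbf 1+O(h^2)$. It follows that $\Omega=-\frac h2(F\Pi+\Pi F)+O(h^2)$, and therefore

$$R=I-\tfrac h2F+O(h^2), \tag{7}$$

together with all $x$-derivatives.

### C. Friction and time step

We do not identify $h$ with the time step. Following Ref. [16], we define $\kappa>0$ and $\Delta t$ by

$$2\kappa\tanh(\kappa/2)=(\gamma h)^2,\qquad\Delta t=\kappa/\gamma. \tag{8}$$

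Equivalently, $\Delta t=\mu h$ with $\mu^2=(\kappa/2)\coth(\kappa/2)$. Thus $\Delta t\simeq h$ when $\gamma h\ll1$, and $\Delta t\simeq\gamma h^2/2$ when $\gamma h\gg1$. The lattice equation is

$$\psi^{n+1}=M\psi^n,\qquad M=\Gamma^{1/2}X\,\Gamma^{1/2},\qquad\Gamma=e^{-\kappa N}. \tag{9}$$

It consists of one streaming and of local matrix multiplications.

We use the abbreviations

$$r=e^{-\kappa},\qquad\nu=1-r,\qquad\delta=h^2/\nu .$$

Fix $\gamma_{\min}>0$. Constants $C,c,h_0>0$ may depend on $\gamma_{\min}$, $U$, the cube, the velocity set, $p$ and the Sobolev indices. They never depend on $h$, $\gamma$ or time. Equation (8) gives $\kappa\ge\gamma h$ and $\Delta t/\gamma=(1+r)\delta/2$. Hence, for $h\le h_0$ and $\gamma\ge\gamma_{\min}$,

$$ch\le\nu\le1,\qquad h^2\le\delta\le C\nu,\qquad\delta/2\le\Delta t/\gamma\le\delta. \tag{10}$$

## III. Stability analysis

Let $\langle\phi,\psi\rangle$ be the average of $(\phi,\psi)$ over the nodes, and $\|\cdot\|$ the associated norm. The mass is $m(\psi)=\langle\sigma,\psi\rangle$. The norm $\|\cdot\|_s$ includes all forward difference quotients $\nabla_h^\alpha\psi$ with $|\alpha|\le s$.

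### A. Arbitrary fields and walls

Reference [1] infers from the collision eigenvalues that its stability condition is independent of the field. That inference neglects streaming and can fail. Take Eq. (9) replaced by the $K=2$ scheme of Ref. [1] on D1Q3, in lattice units ($v_T^2=1/3$), with collision parameter $\gamma\Delta t=1/2$ and the conservative acceleration $A\cos\pi x$. For a density $(-1)^x\rho$, a second moment of the same alternating form, and a uniform current $j$, one step gives

$$\rho'=\rho/3-4Aj,\qquad j'=A\rho+j/2 .$$

The determinant $1/6+4A^2$ exceeds one at $A=1/2$. Such a field is outside the low Mach number range recommended in Ref. [1], but it shows that the force must enter the stability proof.

**Theorem 1.** *Let $h,\gamma>0$ and $U$ be arbitrary. Let the fluid nodes form a finite connected set with periodic or bounce-back boundaries. Then $M$ conserves mass, $M\sigma=\sigma$, and $\|M\psi\|\le\|\psi\|$. Moreover, $M^n\psi$ converges to the multiple of $\sigma$ with the same mass as $\psi$.*

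*Proof.* The maps $X$ and $\Gamma^{1/2}$ and their transposes fix $\sigma$, which gives the first two claims. Let $\zeta=X\Gamma^{1/2}\psi$. Since $X$ is orthogonal and $I-\Gamma\ge\nu\Pi^\perp$,

$$\|M\psi\|^2\le\|\psi\|^2-\nu d^2,\qquad d^2=\|\psi_\perp\|^2+\|\zeta_\perp\|^2. \tag{11}$$

Suppose $M\psi=z\psi$ with $|z|=1$ and $\psi\neq0$. Then $d=0$, so $\psi=\sigma u$ and $X\psi=z\psi$. By Eq. (6), $u(x-hv_i)=zu(x)$ for all $i$. The rest velocity gives $z=1$, and connectedness makes $u$ constant. The spectral radius on fields of zero mass is therefore less than one. ∎

### B. Uniform estimates

From now on the lattice is periodic, and all estimates assume $h\le h_0$ and $\gamma\ge\gamma_{\min}$. In one step the density relaxes by a fraction of order $\delta$, and the other moments by a fraction of order $\nu$. This suggests the weight

$$W=\sqrt\delta\,\Pi+\sqrt\nu\,\Pi^\perp .$$

We shall repeatedly use the following consequence of Eq. (10).

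*Block rule.* In $W^{-1}AW^{-1}$, the block $\Pi A\Pi$ is divided by $\delta\ge h^2$, the two off-diagonal blocks by $h$, and the block $\Pi^\perp A\Pi^\perp$ by $\nu\ge ch$.

For a finite sequence of fields, of any length, define

$$[\![\psi]\!]_s^2=\sup_n\|\psi^n\|_s^2+\sum_n\|W\psi^n\|_s^2 .$$

**Theorem 2.** *If $m(\psi)=0$, then $\|M^n\psi\|\le Ce^{-cn\Delta t/\gamma}\|\psi\|$. If $\psi^{n+1}=M\psi^n+y^n$ and all $\psi^n$ have zero mass, then for every integer $s\ge0$*

$$[\![\psi]\!]_s^2\le C\Big(\|\psi^0\|_s^2+\sum_n\|W^{-1}y^n\|_s^2\Big). \tag{12}$$

*Proof.* The first step is to build an operator $J$ which detects the density. Write $\rho=\Pi\psi=\sigma u$ and

$$\xi=\nabla_h(-\Delta_h)^{-1}(\sigma\rho),\qquad-\Delta_h=\nabla_h^T\nabla_h,$$

where the inverse is zero on constants. Put $j_i=\xi_\alpha/c_0$ when $v_i=-c_0e_\alpha$, put $j_0=-\sum_\alpha\xi_\alpha/c_0$, and let all other $j_i$ vanish. Define $J$ by

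$$(\bar RJ\psi)_i=\frac{j_i}{w_i\sigma\bar q_i}.$$

Since $\sum_ij_i=0$, we have $J=\Pi^\perp J\Pi$. Equation (6) and summation by parts give

$$\langle(X-I)\rho,J\rho\rangle=h\sum_\alpha\langle\xi_\alpha,\nabla_{h,\alpha}u\rangle=h\langle\sigma\rho-m,u\rangle\ge\tfrac h2\|\rho\|^2-Chm^2, \tag{13}$$

where $m=m(\psi)$.

By Fourier transformation, $\nabla_h(-\Delta_h)^{-1}$ and its transpose are bounded from $\|\cdot\|$ to $\|\cdot\|_1$. The other factors in $J$ are multiplications by uniformly smooth matrices, so the same holds for $J$ and $J^T$. Equation (7) gives $\|(X^T-I)\psi\|\le Ch\|\psi\|_1$. Hence

$$\|J\|\le C,\qquad\|(X^T-I)J\|+\|J(X-I)\|\le Ch. \tag{14}$$

The second step is to follow $\Phi(\psi)=\langle\psi,J\psi\rangle$ through one iteration. Because $\|(I-\Gamma^{1/2})\psi\|\le C\nu\|\psi_\perp\|$, the two friction factors change $\Phi$ by at most $C\nu d\|\psi\|$, with $d$ as in Eq. (11). With $\psi'=\Gamma^{1/2}\psi$, transport changes it by

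$$\Phi(\zeta)-\Phi(\psi')=\langle(X-I)\rho,J\rho\rangle+\langle\psi'_\perp,(X^T-I)J\rho\rangle+\langle\zeta_\perp,J(X-I)\psi'\rangle .$$

Equations (13) and (14), with $h\le C\nu$, yield

$$\Phi(M\psi)-\Phi(\psi)\ge\tfrac h2\|\rho\|^2-Chm^2-C\nu d(\|\rho\|+d).$$

Let $\epsilon=h/\nu=\sqrt{\delta/\nu}$, which is bounded, and set $\mathcal E(\psi)=\|\psi\|^2-\eta\epsilon\Phi(\psi)$. For a small fixed $\eta>0$, this form is equivalent to $\|\psi\|^2$. We combine the last inequality with Eq. (11), use $Chd\|\rho\|\le\frac\delta4\|\rho\|^2+C^2\nu d^2$, and decrease $\eta$ if necessary. The result is

$$\mathcal E(M\psi)\le\mathcal E(\psi)-c\|W\psi\|^2+C\delta\,m(\psi)^2. \tag{15}$$

With Eq. (10), this proves the exponential decay.

The third step is to add the source. The symmetric bilinear form of $\mathcal E$ satisfies $|\mathcal E(\psi,y)|\le C\|W\psi\|\,\|W^{-1}y\|$, because its off-diagonal blocks carry the factor $\epsilon$. Also,

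$$\mathcal E(\psi^{n+1})=\mathcal E(M\psi^n)+2\mathcal E(\psi^{n+1},y^n)-\mathcal E(y^n).$$

We drop the last term, apply Young's inequality and sum Eq. (15) over $n$. Since $W$ is bounded, we obtain for sequences of any mass

$$[\![\psi]\!]_0^2\le C\Big(\|\psi^0\|^2+\sum_n\|W^{-1}y^n\|^2+\delta\sum_nm(\psi^n)^2\Big). \tag{16}$$

The last step concerns derivatives. Let $B_i$ be the projector on the $i$-th velocity. Then

$$(X-S)\psi(x)=\sum_iA_i(x)\psi(x-hv_i),\qquad A_i(x)=\bar R(x)^TB_iR(x-hv_i)-B_i .$$

Each $A_i$ is $O(h)$. Its density block is $w_i[\bar q_i(x)q_i(x-hv_i)-1]$, which vanishes for $i\ne0$ and is $O(h^2)$ for $i=0$. These bounds hold with all derivatives. By the block rule, $W^{-1}A_iW^{-1}$ is bounded with all its derivatives.

Since $S$ and $\Gamma$ commute with differences, the discrete Leibniz rule gives

$$\|W^{-1}[\nabla_h^\alpha,M]\psi\|\le C\|W\psi\|_{|\alpha|-1}.$$

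Summation by parts gives $\delta\,m(\nabla_h^\alpha\psi)^2\le C\|W\psi\|^2$. Applying Eq. (16) to $\nabla_h^\alpha\psi^n$ now proves Eq. (12) by induction on $s$. ∎

## IV. Expansion of the propagator

We now compare $M$ with the exact propagator $E=e^{-\Delta t(T+\gamma N)}$ of the discrete-velocity equation. We expand in $h$ at fixed $\kappa$, with remainders bounded uniformly in $\kappa$.

### A. Preliminaries

The formulae of Sec. II also define operators on functions of a continuous position $x$. We write $A=\mathcal O(\varepsilon)$ if there is an integer $k$ such that $\|A\phi\|_{H^s}\le C\varepsilon\|\phi\|_{H^{s+k}}$ for every $s$.

For operators built from lattice shifts and multiplications, such a bound also holds in the lattice norms, with $k$ replaced by $k+D$. Indeed, the $H^s$ norm of the trigonometric interpolant of $\psi$ is equivalent to $\|\psi\|_s$, and restriction to the lattice is bounded from $H^{s+D}$ to $\|\cdot\|_s$.

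Fix an even $p\ge2$. Replace $\nabla$ in Eq. (3) by the centred difference of order $p$, and call the resulting operators $\hat T_\pm$ and $\hat T$. They are even in $h$ and satisfy

$$\hat T_\pm=T_\pm+\mathcal O(h^p),\qquad\hat T_\pm\sigma=0,\qquad\hat T_\pm^T=-\hat T_\mp. \tag{17}$$

The truncated Dyson series for $E$, with $\hat T$ in place of $T$, is

$$\hat E=\sum_{k=0}^{p+1}(-h)^k\sum_{l_0,\dots,l_k}c_{l_0\dots l_k}\,\Pi_{l_k}\hat T\,\Pi_{l_{k-1}}\cdots\hat T\,\Pi_{l_0},\qquad c_{l_0\dots l_k}=\mu^k\int_{\Sigma_k}e^{-\kappa\sum_jl_js_j}\,ds. \tag{18}$$

Here $\Sigma_k=\{s_j\ge0,\ s_0+\dots+s_k=1\}$ and $ds=ds_1\cdots ds_k$. Only paths with $|l_{j+1}-l_j|=1$ contribute. The coefficients are elementary functions of $\kappa$.

The operators $M$ and $\hat E$ already differ at first order in $h$. We remove this difference by a change of variables. Set

$$\lambda=\frac\mu\kappa=\frac1{\gamma h},\qquad\theta=\frac{\sqrt r}\nu,\qquad\beta=\lambda-\theta,$$

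$$Q=e^{h\beta\hat T_+}e^{-h\beta\hat T_-},\qquad Z=Q\hat EQ^{-1}-M. \tag{19}$$

The operators $\hat T_\pm$ are nilpotent, since $V$ has finitely many degrees. Thus $Q$, $Q^{-1}$ and the defect $Z$ have finite stencils, independent of $h$ and $\gamma$. By Eq. (17), $Q$ fixes $\sigma$ and conserves mass, and

$$Z\sigma=0,\qquad Z^T\sigma=0. \tag{20}$$

**Lemma 3.** *Uniformly in $\gamma\ge\gamma_{\min}$:*

*(a) $Q^{\pm1}$ and $W^{\pm1}QW^{\mp1}$ are $\mathcal O(1)$;*

*(b) $W^{-1}(E-\hat E)W^{-1}=\mathcal O(h^p)$;*

*(c) $W^{-1}ZW^{-1}=\mathcal O(h^2)$.*

### B. Expansion details

*Proof of (a).* The function $\beta(\kappa)$ is smooth on $[0,\infty)$. It equals $\kappa/12+O(\kappa^3)$ near zero and vanishes at infinity. Hence $|\beta|\le C\nu$ and $Q^{\pm1}-I=\mathcal O(h\nu)$. Conjugation by $W^{\pm1}$ multiplies each block by $1$, $\nu/h$ or $h/\nu$, and the claim follows.

*Proof of (b).* We first bound the coefficients in Eq. (18). Two consecutive degrees cannot both vanish. After eliminating a variable $s_j$ whose $l_j$ is smallest, at least $k/2$ of the remaining $k$ degrees are therefore nonzero. Extending each remaining integral to $[0,1]$ and using $\mu^2\le1+\kappa/2$, we find

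$$c_{l_0\dots l_k}\le[\mu^2\min(1,1/\kappa)]^{k/2}\le(3/2)^{k/2}. \tag{21}$$

Iterating Duhamel's formula expresses $E$ as the sum (18), with $T$ in place of $\hat T$, plus the remainder

$$(-\mu h)^k\int_{\Sigma_k}e^{-\kappa s_kN}T\cdots e^{-\kappa s_1N}T\,e^{-s_0\Delta t(T+\gamma N)}\,ds,\qquad k=p+2 .$$

The last factor is bounded on every $H^s$ (Appendix A). At least $k/2$ of the degrees in the other $k$ exponentials are nonzero. The argument for Eq. (21) thus shows that the remainder is $\mathcal O(h^{p+2})$.

Replacing $T$ by $\hat T$ changes each term with $k\ge2$ by $\mathcal O(h^{p+2})$. It changes the term $k=1$, which has no density block, by $\mathcal O(h^{p+1})$. The block rule gives (b).

*Proof of (c).* Regard $h$ and $\kappa$ as independent, and allow $h<0$. We have $R(-h)=\bar R(h)$ and $S(-h)=PS(h)P=S(h)^{-1}$. Therefore

$$X(-h)=PX(h)P=X(h)^{-1}.$$

Equation (7) fixes the first-order term of $X$, and $X(h)X(-h)=I$ fixes the second:

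$$X=I-hT+\tfrac12h^2T^2+\mathcal O(h^3).$$

The parameter $\kappa$ enters $Z$ only through powers of $\sqrt r$, powers of $\beta$, and the coefficients (21). All are bounded on $[0,\infty)$ and smooth at zero. Consequently $Z$ has a Taylor expansion $\sum_kh^kZ_k$ with remainders uniform in $\kappa$. Denote the coefficients of $\hat E$, $M$ and $Q$ by $E_k$, $M_k$ and $Q_k$. Up to $k=2$ they are unchanged if $\hat T_\pm$ is replaced by $T_\pm$.

At order zero, $E_0=M_0=\Gamma$, so $Z_0=0$. At order one, with $G=T_+-T_-$,

$$E_1=-\lambda[G,\Gamma],\qquad M_1=-\theta[G,\Gamma],\qquad Q_1=\beta G .$$

Here the blocks of $[G,\Gamma]$ between degrees $l$ and $l+1$ are $\nu r^lT_\pm$. Hence $Z_1=(\beta-\lambda+\theta)[G,\Gamma]=0$.

At order two, the identity $ZQ=Q\hat E-MQ$ gives

$$Z_2=[Q_2,\Gamma]+\beta(GE_1-M_1G)+E_2-M_2 .$$

Between degrees $l$ and $l+2$, the operators $Q_2$, $E_2$ and $M_2$ equal $T_\pm^2$ times $\beta^2/2$, $\lambda^2\nu^2r^l/2$ and $\theta^2\nu^2r^l/2$ respectively. Using $\beta=\lambda-\theta$ and $\nu=1-r$, we obtain

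$$\Pi_{l+2}Z_2\Pi_l=\beta\nu r^l\Big[\tfrac{1+r}2\beta-\lambda+r\theta+\tfrac\nu2(\lambda+\theta)\Big]T_+^2\Pi_l=0,$$

$$\Pi_lZ_2\Pi_{l+2}=\beta\nu r^l\Big[-\tfrac{1+r}2\beta+r\lambda-\theta+\tfrac\nu2(\lambda+\theta)\Big]T_-^2\Pi_{l+2}=0 .$$

Thus $Z_2$ preserves the degree. Since $c_{010}=\lambda^2(\kappa-\nu)$, its density block is

$$\Pi Z_2\Pi=\Big[\beta\nu(\lambda+\theta)+\lambda^2(\kappa-\nu)-\tfrac12\Big]T_-T_+\Pi=\Big[\lambda^2\kappa-\frac{1+r}{2\nu}\Big]T_-T_+\Pi .$$

This vanishes precisely because of the choice (8) of the time step.

At $\kappa=0$ we have $\beta=0$ and $E_2=M_2=T^2/2$, so $Z_2=0$. By smoothness and boundedness of the coefficients, $Z_2=\mathcal O(\min(\kappa,1))=\mathcal O(\nu)$ for all $\kappa$. Finally, $Z(-h)=PZ(h)P$ implies $\Pi Z_3\Pi=0$.

Collecting these results, the blocks of $Z$ with respect to $\Pi$ and $\Pi^\perp$ are

$$Z=\begin{pmatrix}\mathcal O(h^4)&\mathcal O(h^3)\\ \mathcal O(h^3)&\mathcal O(\nu h^2+h^3)\end{pmatrix}.$$

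The block rule gives (c). ∎

## V. Lattice algorithm of order $p$

Theorem 2 measures sources with the weight $W^{-1}$ and controls solutions with the weight $W$. Lemma 3(c) shows that the defect is of size $h^2$ between exactly these weights. Each correction by $Z$ therefore gains two orders, whatever the friction. The algorithm uses $p/2$ fields $\psi_1,\dots,\psi_{p/2}$.

**Initialization.** Solve the scalar equation (8). Compute the matrices $R(x)$ and the coefficients in Eqs. (18) and (19). Set $\psi_k^0=Q\phi^0$ for $1\le k\le p/2$.

**Simulation loop.** With the convention $\psi_0^n=0$, update

$$\psi_k^{n+1}=M\psi_k^n+Z\psi_{k-1}^n,\qquad k=1,\dots,p/2. \tag{22}$$

**Sampling.** When output is needed, compute $\phi_h^n=Q^{-1}\psi_{p/2}^n$. The moments follow by quadrature from the populations $w_i\sigma\phi^n_{h,i}$.

For $p=2$ the loop is just Eq. (9), and $Z$ is never used. For every $p$, a step takes a fixed number of operations per node and requires no linear solve. By Eq. (10), reaching a time $\gamma t_*$ takes at most $\lceil2t_*/h^2\rceil$ steps.

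The iteration (22) is block triangular, with $M$ on the diagonal. By Theorem 1 and Eq. (20), it conserves mass and converges to the exact nodal Boltzmann distribution for every $h$, $\gamma$ and $U$.

## VI. Error estimates

### A. Space and time discretization

**Theorem 4.** *Fix an even $p\ge2$, a number $\gamma_{\min}>0$, a smooth periodic $U$, and a velocity set as in Sec. II. There exist $h_0$, $C$ and $s_*$ with the following property. For all $h\le h_0$, $\gamma\ge\gamma_{\min}$ and $\phi^0\in H^{s_*}$, the solution $\phi$ of the discrete-velocity equation satisfies*

$$\sup_{n\ge0}\ \max_x|\phi_h^n(x)-\phi(x,n\Delta t)|\le Ch^p\|\phi^0\|_{H^{s_*}}. \tag{23}$$

*Proof.* Both evolutions fix $\sigma$, so we may assume $\int(\sigma,\phi^0)\,dx=0$. Appendix A then gives

$$\|\phi(t)\|_{H^s}\le Ce^{-ct/\gamma}\|\phi^0\|_{H^s},\qquad\|\phi_\perp(t)\|_{H^s}\le C\big(e^{-\gamma t}+\gamma^{-1}e^{-ct/\gamma}\big)\|\phi^0\|_{H^{s+1}}. \tag{24}$$

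Let $t_n=n\Delta t$. By Eq. (10), $\sum_ne^{-2ct_n/\gamma}\le C/\delta$ and $\nu/(\gamma^2\delta)\le\nu/\kappa\le1$. The initial layer contributes $\nu\sum_nr^{2n}\le1$. Hence

$$\sum_n\|W\phi(t_n)\|_{H^s}^2\le C\|\phi^0\|_{H^{s+1}}^2. \tag{25}$$

On the lattice, define $e_k^n=Q\phi(t_n)-\psi_k^n$ for $0\le k\le p/2$, and $\tau^n=Q(E-\hat E)\phi(t_n)$. Equations (19) and (22) give, for $k\ge1$,

$$e_k^{n+1}=Me_k^n+Ze_{k-1}^n+\tau^n,\qquad e_k^0=0. \tag{26}$$

For any given $s$ and large enough $s_*$, Eqs. (24) and (25) and Lemma 3(a,b) imply

$$[\![e_0]\!]_s\le C\|\phi^0\|_{H^{s_*}},\qquad\sum_n\|W^{-1}\tau^n\|_s^2\le Ch^{2p}\|\phi^0\|_{H^{s_*}}^2. \tag{27}$$

Let a prime denote the orthogonal projection on lattice fields of zero mass. This projection commutes with $M$, $Z$ and $W$, and is bounded in every $\|\cdot\|_s$. Apply it to Eq. (26). If $k_0\ge1$ is the number of derivatives lost in the lattice version of Lemma 3(c), Theorem 2 yields

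$$[\![e_k']\!]_s\le Ch^2[\![e_{k-1}']\!]_{s+k_0}+Ch^p\|\phi^0\|_{H^{s_*}} .$$

After $p/2$ applications, $[\![e'_{p/2}]\!]_s\le Ch^p\|\phi^0\|_{H^{s_*}}$. Only finitely many Sobolev indices have been used.

The remaining component is fixed by the lattice mass $m(e_{p/2}^n)=m(\phi(t_n))-m(\phi^0)$. Each term is the lattice average of a periodic function with zero integral, bounded in $H^{p+D}$ uniformly in time. Its Fourier series shows that this average is at most $Ch^p\|\phi^0\|_{H^{p+D}}$.

Finally, we apply $Q^{-1}=\mathcal O(1)$ and the lattice Sobolev inequality $\max_x|\psi|\le C\|\psi\|_D$. ∎

Since $h\le\Delta t$, the algorithm is also of order $p$ in the time step.

### B. A variant with a single field

For $p\ge4$, the uniform bounds on the iteration (22) lose derivatives. They do not exclude a transient amplification of grid-scale noise by a power of $1/h$. This loss can be removed at the price of one pair of Fourier transforms per step.

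Let $\chi_0$ retain the wave vectors of length at most $h^{-1/k_0}$, and set $\chi=\sigma\chi_0\sigma^{-1}$.

**Corollary 5.** *The operator $M_p=M+Z\chi$ conserves mass and fixes $\sigma$. For $h$ below a threshold independent of $\gamma\ge\gamma_{\min}$, we have $\sup_n\|M_p^n\|\le C$, and $\phi_h^n=Q^{-1}M_p^nQ\phi^0$ satisfies Eq. (23).*

*Proof.* The first claim follows from $\chi\sigma=\sigma$ and Eq. (20). The filter commutes with $W$, and

$$\|\chi\psi\|_{s+k_0}\le Ch^{-1}\|\psi\|_s,\qquad\|(I-\chi)\psi\|_s\le Ch^p\|\psi\|_{s+pk_0}.$$

Lemma 3(c) gives $\|W^{-1}Z\chi\psi\|_s\le Ch\|W\psi\|_s$. For small $h$ this source is absorbed in the left side of Eq. (12). That estimate therefore holds with $M_p$ in place of $M$, which proves the bound on $M_p^n$.

The error $e^n=e_0^n-M_p^nQ\phi^0$ obeys

$$e^{n+1}=M_pe^n+Z(I-\chi)e_0^n+\tau^n .$$

The new source satisfies the same bound as $\tau^n$ in Eq. (27). We conclude as in Theorem 4. ∎

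### C. Velocity discretization

It remains to compare with Eq. (1) itself. Write its solution as $f=\sigma\omega\varphi$. A subscript on $\varphi$ selects Hermite degrees, and polynomials of degree at most $K$ are identified isometrically with elements of $V$.

**Theorem 6.** *Suppose $\|(1+N)^l\varphi^0\|_{H^s}<\infty$ for all $l$ and $s$. Let $\phi$ solve the discrete-velocity equation with datum $\varphi^0_{\le K}$. For every $l$,*

$$\sup_{t\ge0}\Big(\|\phi-\varphi_{<K}\|_{L^2}+\|\varphi_{\ge K}\|_{L^2}\Big)\le2\|\varphi^0_{\ge K}\|_{L^2}+\frac{C_l}{\gamma K^l}. \tag{28}$$

*The constant $C_l$ depends on $\varphi^0$, but not on $K$, the velocity set or $\gamma\ge\gamma_{\min}$.*

The proof is in Appendix B. After trigonometric interpolation, the total $L^2$ error with respect to Eq. (1), measured as in Eq. (28), is thus at most $Ch^p+C_lK^{-l}$. This holds for all times and all $\gamma\ge\gamma_{\min}$, and of the two constants only $C$ depends on the velocity set. For a datum $f^0=\rho^0(x)\omega(v)$, the first term on the right of Eq. (28) vanishes. The velocity error then tends to zero as $\gamma\to\infty$, even on the standard $K=2$ lattices.

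## VII. Conclusion

We have obtained lattice Fokker-Planck algorithms of every even order, which answers the question raised in Ref. [1] for smooth periodic potentials. There is no upper limit on the friction and no bias in the equilibrium. The error bound holds from the initial layer to the stationary state, and from the inertial to the overdamped regime.

The results have several limitations. With walls we have proved stability and exact equilibrium for Eq. (9), but no order of accuracy. The force must derive from a fixed potential, and no BGK term is included. The constants have not been optimized, and they may grow with the barrier heights, with the velocity set, and as $\gamma_{\min}\to0$. Positivity of the populations is not guaranteed. Finally, the work is analytical, and the practical efficiency of the higher-order versions remains to be measured.

## Appendix A: Estimates for the continuous equation

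Here $V$ is either a discrete velocity space or $L^2(\omega)$, and spatial averages are integrals. In both cases $\|a\phi\|+\|a^*\phi\|\le C\|(1+N)^{1/2}\phi\|$. In the Gaussian case, the computations are justified on Hermite-Galerkin truncations, with constants independent of the truncation, and pass to the limit.

Let $\partial_t\phi+T\phi+\gamma N\phi=y$. With $\rho=\Pi\phi=\sigma u$ and $m=m(\phi)$, define

$$J\phi=-\sigma^{-1}v\cdot\nabla(-\Delta)^{-1}(\sigma\rho),\qquad\Phi=\langle\phi,J\phi\rangle .$$

Then $J=\Pi_1J\Pi$, and $J$, $TJ$ and $JT$ are bounded on $L^2$. As in Eq. (13),

$$-\langle T\rho,J\rho\rangle=\langle\sigma\rho-m,u\rangle\ge\tfrac12\|\rho\|^2-Cm^2 .$$

Differentiation gives

$$\dot\Phi=-\langle T\rho,J\rho\rangle+\langle\phi_\perp,TJ\rho-JT\phi\rangle-\gamma\Phi+\langle y,J\rho\rangle+\langle\phi_\perp,Jy\rangle .$$

The second and third terms are bounded by $C\gamma\|\phi_\perp\|\,\|\phi\|$. Set

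$$\mathcal E(\phi)=\|\phi\|^2-\eta\gamma^{-1}\Phi,\qquad\mathcal D_s=\gamma^{-1}\|\Pi\phi\|_{H^s}^2+\gamma\|N^{1/2}\phi\|_{H^s}^2 .$$

For small fixed $\eta$, the form $\mathcal E$ is equivalent to $\|\phi\|^2$. Antisymmetry of $T$ and Young's inequality give

$$\dot{\mathcal E}+c\mathcal D_0\le C\big(\gamma^{-1}m^2+\gamma\|\Pi y\|^2+\gamma^{-1}\|(1+N)^{-1/2}y\|^2\big). \tag{A1}$$

Now let $\phi$ solve Eq. (2) with zero mass. The derivative $\partial^\alpha\phi$ has source $y=-[\partial^\alpha,F]\phi$, and

$$\|\Pi y\|\le C\|\Pi_1\phi\|_{H^{|\alpha|-1}},\qquad\|(1+N)^{-1/2}y\|\le C\|\phi\|_{H^{|\alpha|-1}},\qquad|m(\partial^\alpha\phi)|\le C\|\Pi\phi\| .$$

For $\partial^\alpha\phi$, the right side of Eq. (A1) is therefore at most $C\mathcal D_{|\alpha|-1}$, and it vanishes for $\alpha=0$. For sufficiently rapidly decreasing positive constants $\eta_j$, the sum $\mathcal E_s=\sum_{|\alpha|\le s}\eta_{|\alpha|}\mathcal E(\partial^\alpha\phi)$ satisfies

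$$\dot{\mathcal E}_s\le-c\mathcal D_s\le-c'\gamma^{-1}\mathcal E_s,\qquad\int_0^\infty\mathcal D_s\,dt\le C\|\phi^0\|_{H^s}^2. \tag{A2}$$

This proves the first bound in Eq. (24). Since $\sigma$ is stationary, it also shows that the propagator is uniformly bounded on $H^s$.

The second bound in Eq. (24) follows, after decreasing $c$ so that $c\le\gamma_{\min}^2/2$, from the $\Pi^\perp$ component of

$$\phi(t)=e^{-\gamma tN}\phi^0-\int_0^te^{-\gamma(t-t')N}T\phi(t')\,dt'. \tag{A3}$$

## Appendix B: Velocity quadratures

*Existence.* In one dimension, the vector of the first $2K$ Gaussian moments is interior to the convex hull of the curve $(v,\dots,v^{2K})$, because every nonzero nonnegative polynomial has positive Gaussian mean. It is therefore interior to the hull of finitely many points of the curve.

This remains true when the nodes are moved to $c_0\mathbb Z$ with $c_0$ small. It also remains true when the set is enlarged to be symmetric and to contain $0$ and $\pm c_0$. An interior point is a convex combination with all weights positive. Symmetrizing these weights and taking tensor products gives the required set.

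*Proof of Theorem 6.* We may assume zero mass. For each integer $l\ge1$, we take the $H^s$ scalar product of Eq. (2) with $N^l\varphi$ and apply Young's inequality:

$$\frac d{dt}\|N^{l/2}\varphi\|_{H^s}^2+\gamma\|N^{(l+1)/2}\varphi\|_{H^s}^2\le\frac C\gamma\|(1+N)^{l/2}\varphi\|_{H^{s+1}}^2 .$$

Starting from Eq. (A2), induction on $l$ gives, for all $l$ and $s$,

$$\sup_t\|N^{l/2}\varphi\|_{H^s}^2+\gamma\int_0^\infty\|N^{(l+1)/2}\varphi\|_{H^s}^2\,dt\le C_{l,s}. \tag{B1}$$

These constants involve only the Gaussian problem. Projecting Eq. (A3) on degrees at least $K$ and using Eq. (B1), we find

$$\|\varphi_{\ge K}(t)\|\le\|\varphi^0_{\ge K}\|+C_l\gamma^{-1}K^{-l}.$$

The discrete and Gaussian versions of $T$ agree on degrees below $K$. Hence $e=\phi-\varphi_{<K}$ solves the discrete-velocity equation with source

$$y=T_-\varphi_K-T_+\varphi_{K-1}.$$

Since $K\ge2$, we have $\Pi y=0$. Antisymmetry of $T$ then gives

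$$\frac d{dt}\|e\|^2\le-2\gamma\|e_\perp\|^2+2\|e_\perp\|\,\|y\|\le\frac{\|y\|^2}{2\gamma}.$$

The source has degree at most $K$, so its norm is the Gaussian one. By Eq. (B1), $\int_0^\infty\|y\|^2dt\le C_l\gamma^{-1}K^{-2l}$ for every $l$. Thus $\|e(t)\|\le\|\varphi_K^0\|+C_l\gamma^{-1}K^{-l}$. Adding the two bounds proves Eq. (28). ∎

## References

[1] D. Moroni, B. Rotenberg, J.-P. Hansen, S. Succi and S. Melchionna, *Solving the Fokker-Planck kinetic equation on a lattice*, arXiv:cond-mat/0512497.

[2] B. Rotenberg and D. Moroni, Phys. Rev. E **74**, 037701 (2006).

[3] P. J. Dellar, Comput. Math. Appl. **65**, 129 (2013).

[4] M. Junk and W.-A. Yong, SIAM J. Numer. Anal. **47**, 1651 (2009).

[5] F. Luddens, arXiv:2611.09245.

[6] T. Bellotti, P. Helluy and L. Navoret, arXiv:2403.13406.

[7] H. A. Forbert and S. A. Chin, arXiv:nucl-th/0006087.

[8] M. Bessemoulin-Chatard, M. Herda and T. Rey, arXiv:1812.05967.

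[9] A. Blaustein and F. Filbet, *On a discrete framework of hypocoercivity for kinetic equations*, arXiv:2210.02107.

[10] Y. Cai, A. Blaustein, T. Xiong and F. Filbet, arXiv:2603.26218.

[11] Z. Dong and E. H. Georgoulis, arXiv:2606.29621.

[12] J.-G. Liu and L. Mieussens, arXiv:0910.0518.

[13] J. Jang, F. Li, J.-M. Qiu and T. Xiong, arXiv:1309.7670.

[14] J. Hu and R. Shu, Math. Comp. **90**, 641 (2021).

[15] P. Chartier, M. Lemou and L. Trémant, arXiv:2005.12540.

[16] D. A. Sivak, J. D. Chodera and G. E. Crooks, arXiv:1301.3800.

[17] H. C. Lie, K. Fackeldey and M. Weber, SIAM J. Matrix Anal. Appl. **34**, 738 (2013).

[18] M. Szegedy, in *Proc. 45th IEEE Symposium on Foundations of Computer Science* (2004), p. 32.

[19] J. Dolbeault, C. Mouhot and C. Schmeiser, Trans. Amer. Math. Soc. **367**, 3807 (2015).

[20] S. Blanes, F. Casas and A. Murua, SIAM J. Numer. Anal. **42**, 531 (2004).

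[21] H. J. Stetter, Numer. Math. **29**, 425 (1978).
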